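\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cF}{{\cal F}}
\newcommand{\bt}{\bar\tau}
\newcommand{\pa}{\partial}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Str}{\mathrm{Str}\,}
\allowdisplaybreaks

\begin{document}

\title{\bf One mass operator and all-level sum rules\\ on $\textrm{AdS}_4\times S^7$ and $\textrm{AdS}_4\times S^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exceptional Field Theory gives the Kaluza-Klein spectra of the AdS$_4$ solutions that uplift from maximal supergravity in terms of five mass matrices, one per spin. For solutions with little symmetry, these have only been diagonalised at the first few levels. We show that all five can be replaced by a single two-body Hamiltonian for eight fermionic oscillators. Its eigenvalues are the conformal Casimirs of the physical fields, and none is spurious. It follows that the supertraces of the first three powers of the Casimir vanish at every level of every such vacuum, supersymmetric or not. For the $\cN=1$ solutions we find the mean value of $(E_0-1)^2$ in closed form, for each type of supermultiplet and at all levels. We also prove the empirical relations obeyed by the Goldstone eigenvalues, and bound the level at which relevant scalars can occur. As a special case, $\mathrm{Str}\,M^6=0$ at every Minkowski vacuum of $D=4$ $\cN=8$ gauged supergravity.
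\end{abstract}

\tableofcontents

\section{Introduction}

The Kaluza-Klein (KK) masses above an anti-de Sitter vacuum of string or M-theory decide its perturbative stability and give the dimensions of the light operators in the dual field theory. For AdS$_4$ times the round $S^7$ they are known in closed form \cite{Sezgin,Biran}. Exceptional Field Theory (ExFT) has made them accessible for all the warped AdS$_4\times S^7$ and AdS$_4\times S^6$ solutions that uplift from $D=4$ $\cN=8$ supergravity with SO(8) or ISO(7) gauging. It provides one finite mass matrix for each spin and each KK level $n$ \cite{MS1,MS2,MNS,Varela,CV}. For the supersymmetric vacua with a large residual symmetry, a single formula captures all the dimensions \cite{CV}.

The less symmetric vacua are harder. Ces\`aro, Larios and Varela \cite{CLV} computed the spectra of the five remaining known $\cN=1$ solutions, with SO(3), $\textrm{U}(1)^2$, U(1) (twice) and no continuous symmetry. Their algorithm diagonalises four mass matrices and then discards spurious eigenvalues, with the help of two relations that they found experimentally. They ran it up to $n=3$, and showed that the formula of \cite{CV} fails in all five cases. Their data could not exclude relevant scalars at higher levels. The mass matrices have since been extended beyond consistent truncations \cite{DMS} and to trombone gaugings \cite{PV}, and the KK Higgs mechanism has been treated systematically in \cite{EHLSS}. Those works also proceed one spin at a time.

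In this paper we show that the spectra of all spins come from one operator, $H$, given in (\ref{eq:H}) below. It acts on the scalar harmonics tensored with the Fock space of eight fermionic oscillators. Every physical field contributes the eigenvalue
\be \label{eq:Casimir}
C=L^{-2}\big[\Delta(\Delta-3)+s(s+1)\big]
\ee
once for each of its helicities, and there are no other eigenvalues. Here $L$ is the AdS radius, $\Delta$ the dimension and $s$ the spin. In Minkowski space, $C$ is the squared mass. The operator $H$ is only quartic in the oscillators, and this has exact consequences at all levels. In particular,
\be \label{eq:intro}
\sum_{\textrm{fields at level } n}(-1)^{2s}\,(\textrm{number of helicities})\; C^{\,k}=0\;,\qquad k=0,1,2,3\;,
\ee
for all $n$ and all vacua, whatever their symmetry or supersymmetry. For the five solutions of \cite{CLV} we obtain an averaged dimension formula, (\ref{eq:mean}), valid at all levels. We also prove the two experimental relations of \cite{CLV}, and reduce the search for relevant scalars to an explicitly bounded range of levels.

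Mass sum rules in maximal supergravity have a long history. They were found from explicit spectra for flat Scherk-Schwarz vacua \cite{CSS,FZ}, for the round $S^7$ \cite{GN,IY} and, recently, for Riemann-flat compactifications \cite{DZ2}. Level-by-level cancellations of heat kernel coefficients were observed in \cite{Bobev} for several supersymmetric AdS$_4$ spectra known in closed form. The closest general result is due to Dall'Agata and Zwirner \cite{DZ}. They proved $\Str M^2=\Str M^4=0$ at all Minkowski vacua of $D=4$ $\cN=8$ gauged supergravity, and $\Str M^6=0$ under an additional assumption on the form of the spectrum. Our result removes that assumption and extends all three identities to AdS$_4$ and to the KK towers. To our knowledge, neither $H$ nor the general validity of (\ref{eq:intro}) has appeared before.

Three ingredients have precedents. It was noted in \cite{DMS} that, after shifting the unphysical eigenvalues, the second-order part of the vector mass operator is the graviton mass operator. Helicity ladders like those below describe a single free massive field on AdS$_4$ in light-cone gauge \cite{Metsaev}. The cancellation that leads from $H$ to (\ref{eq:intro}) is the one used in the local index theorem \cite{Patodi}.

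Section \ref{sec:review} collects the published results that we use. Section \ref{sec:H} constructs $H$, and section \ref{sec:all} derives the all-level results. Section \ref{sec:disc} compares them with known spectra. Two calculations are given in the appendices.

\section{Kaluza-Klein mass matrices} \label{sec:review}

Fix a vacuum of a $D=4$ $\cN=8$ gauged supergravity with embedding tensor in the $\mathbf{912}$ of E$_{7(7)}$ \cite{dWST}. We follow the conventions of \cite{MNS}. Indices $i,j,\ldots$ are fundamental SU(8) indices, raised and lowered by complex conjugation. Indices $A,B,\ldots$ label the $\mathbf{28}+\overline{\mathbf{28}}$ and are contracted with its invariant metric. The embedding tensor, dressed with the vacuum scalars, is given in terms of the fermion shifts $A_{ij}=A_{(ij)}$ and $A^i{}_{jkl}=A^i{}_{[jkl]}$, with $A^i{}_{ikl}=0$, by
\be \label{eq:X}
\begin{gathered}
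X_{ij,kl}{}^{pq}=-X_{ij}{}^{pq}{}_{kl}=\tfrac12\,\delta^{[p}_{[k}A^{q]}{}_{l]ij}+\delta^{[p}_{[k}A_{l][i}\delta^{q]}_{j]}\;,\\
X_{ij}{}^{kl,pq}=\delta^{[k}_{[i}A_{j]}{}^{lpq]}\;,\qquad
X_{ij,kl,pq}=-\tfrac1{24}\,\epsilon_{klpqtuv[i}A_{j]}{}^{tuv}\;.
\end{gathered}
\ee
We write $\lambda=L^{-2}$ for an AdS vacuum and $\lambda=0$ for a Minkowski one. We need three standard consequences of the quadratic constraints and the vacuum condition \cite{dWST,LST}:
\begin{gather}
\Omega^{AB}X_{AC}{}^{D}X_{BE}{}^{F}=0\;, \label{eq:loc}\\
\tfrac16\,A_i{}^{klm}A^j{}_{klm}=3\big(A_{ik}A^{kj}-\lambda\,\delta_i^j\big)\;, \label{eq:ward0}\\
\tfrac1{12}\,\epsilon^{ijkpqrlm}A^{n}{}_{pqr}A^s{}_{lmn}=-2A_p{}^{ijk}A^{ps}\;. \label{eq:gold0}
\end{gather}
Here $\Omega^{AB}$ is the symplectic form. These are the locality constraint, the supersymmetric Ward identity and the Goldstino relation. For the last one see also (2.24) of \cite{DZ}.

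A KK level is a finite-dimensional space $V$ of scalar harmonics. It carries real antisymmetric matrices $\cT_A$ that obey
\be \label{eq:T}
[\cT_A,\cT_B]=X_{AB}{}^C\,\cT_C\;,\qquad \Omega^{AB}\cT_A\cT_B=0\;,\qquad (t_\alpha)^{AB}\cT_A\cT_B=0\;,
\ee
with $t_\alpha$ the E$_{7(7)}$ generators. We assume nothing else about them. The choice $\cT_A=0$ gives level zero, and is available for every gauging. For the SO(8) and ISO(7) gaugings, $V=V_n$ is the space of harmonics of degree $n$ on $S^d$, with $d=7$ and $d=6$ respectively. In those cases the last two (section) conditions in (\ref{eq:T}) can be checked in the SL(8) frame. There the only non-zero components are rotation generators $\cT_{ab}$, and $\cT_{[ab}\cT_{cd]}=0$ on functions.

Define $\tau_{ij}=-4\cT_{ij}$ and $\bt^{ij}=(\tau_{ij})^\dagger=4\cT^{ij}$. The graviton mass matrix is \cite{MS1,Dimmitt}
\be
\cM=-\cT_A\cT_A=\tfrac18\,\bt^{ij}\tau_{ij}\;,
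\ee
and the section conditions read
\be \label{eq:section}
[\bt^{ij},\tau_{ij}]=0\;,\qquad \{\bt^{jk},\tau_{ik}\}=2\delta^j_i\,\cM\;,\qquad \bt^{[ij}\bt^{kl]}=\tfrac1{24}\,\epsilon^{ijklpqrs}\tau_{pq}\tau_{rs}\;.
\ee
The gravitino mass matrix, the spin-$1/2$ fermion shift and the spin-$1/2$ mass matrix are \cite{CV}\footnote{Our $\tau_{ij}$ is written $8({\cal V}^{-1})_{ij}{}^{\underline M}\cT_{\underline M}$ in \cite{CV}. Conventions for $\cT$ differ between references by a real constant, but the normalisation in (\ref{eq:ferm}) is forced. Given (\ref{eq:U}) below, the Ward identity (\ref{eq:ward}) would fail if $\tau$ were rescaled in (\ref{eq:ferm}).}
\be \label{eq:ferm}
\begin{gathered}
m^{ij}=A^{ij}+\bt^{ij}\;,\qquad {\cal A}^i{}_{jkl}=A^i{}_{jkl}+3\,\delta^i_{[j}\tau_{kl]}\;,\\
m^{ijk,lmn}=\tfrac12\,\epsilon^{ijkpqr[lm}A^{n]}{}_{pqr}+\tfrac12\,\epsilon^{ijklmnpq}\tau_{pq}\;.
\end{gathered}
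\ee
The last matrix is written in the basis of ordered triples. The image of ${\cal A}$ consists of Goldstini, and the physical spin-$1/2$ modes are those orthogonal to it.

Scalar perturbations are $V$-valued symmetric matrices $j_{AB}$ in the $\mathbf{70}$, with self-dual components $j_{ijkl}$. The vector mass matrix is $\Pi^\dagger\Pi$, where \cite{MS2,DMS}
\be \label{eq:Pi}
(\Pi^\dagger j)_A=\tfrac1{\sqrt6}\big(X_{ACD}\,j_{CD}+12\,\cT_B\,j_{AB}\big)\;.
\ee
From its spectrum one removes the magnetic vectors and the Goldstone vectors $\cT_A\xi$, $\xi\in V$. The physical scalars are those with $\Pi^\dagger j=0$. Relative to the norm $j_{AB}\cdot j_{AB}$, with the dot denoting the scalar product on $V$, the scalar mass matrix $M^2_{\rm scal}$ is the quadratic form
\begin{align}
&\big(\tfrac5{24}A_i{}^{jkl}A^i{}_{jkl}-\tfrac12A^{ij}A_{ij}\big)\,j^{mnpq}\cdot j_{mnpq}
-\tfrac23\,A_i{}^{mnp}A^q{}_{jkl}\;j^{ijkl}\cdot j_{mnpq} \nonumber\\
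&+\big(6A_i{}^{kmn}A^l{}_{jmn}-\tfrac32A_m{}^{nkl}A^m{}_{nij}\big)\,j^{ijpq}\cdot j_{klpq} \label{eq:scal}\\
&-4X_{ACD}\,j_{CD}\cdot\cT_Bj_{AB}-4X_{CAB}\,j_{BD}\cdot\cT_Cj_{AD}+24\,j_{BC}\cdot\cT_A\cT_Bj_{AC}+j_{AB}\cdot\cM j_{AB}\;. \nonumber
\end{align}
This is (2.7) of \cite{MNS}, with its level-zero part in the SU(8) form of \cite{LST}. Finally, masses and dimensions are related by
\be \label{eq:dims}
M^2_{s=0,2}=\lambda\,\Delta(\Delta-3)\;,\qquad M_1^2=\lambda\,(\Delta-1)(\Delta-2)\;,\qquad M^2_{s=\frac12,\frac32}=\lambda\,\big(\Delta-\tfrac32\big)^2\;.
\ee

\section{A single mass operator for all spins} \label{sec:H}

Introduce eight fermionic creation operators $\theta^i$, with adjoints $\pa_i$. Let $N=\theta^i\pa_i$, and define the helicity as $h=2-\frac12N$. We work on
\be
\cF=\bigoplus_{p=0}^8\cF_p\;,\qquad \cF_p=\Lambda^p\,\mathbb C^8\otimes V\;,
\ee
and write elements of $\cF_p$ as $\frac1{p!}\phi_{i_1\ldots i_p}\theta^{i_1}\cdots\theta^{i_p}$. An operator that commutes with $N$ is called \emph{$k$-body} if its normal-ordered form has at most $k$ derivatives $\pa_i$. Its coefficients may be matrices on $V$.

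The basic object is an operator that lowers the helicity by one unit,
\be \label{eq:W}
W=D+t\;,\qquad D=v^i\pa_i\;,\qquad v^i=\tfrac16A^i{}_{jkl}\,\theta^j\theta^k\theta^l\;,\qquad t=\tfrac12\tau_{ij}\,\theta^i\theta^j\;.
\ee
We also need the Hermitian operators
\be
\begin{gathered}
G=\tfrac16A_i{}^{klm}A^j{}_{klm}\,\theta^i\pa_j\;,\qquad B=\tfrac12A_i{}^{mnk}A^l{}_{mnj}\,\theta^i\theta^j\pa_l\pa_k\;,\\
P=A_i{}^{jkl}\tau_{kl}\,\theta^i\pa_j+\textrm{h.c.}\;,\qquad Q=A^{jk}\tau_{ki}\,\theta^i\pa_j+\textrm{h.c.}\;,\qquad S=\tfrac14P-\tfrac12Q\equiv S_i{}^j\theta^i\pa_j\;.
\end{gathered}
\ee
The mass operator is the two-body Hamiltonian
\be \label{eq:H}
H=K+2\lambda\,(h^2-1)\;,\qquad K=\cM+S+\tfrac16(N+1)\,G+\tfrac12B\;.
\ee
Our main result is that the following three statements hold at every AdS or Minkowski vacuum and for every $V$ as in (\ref{eq:T}).
\begin{enumerate}
\item[(i)] $[W^\dagger,W]=2h\,K=2h\,\big(H+2\lambda(1-h^2)\big)$.
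\item[(ii)] $[H,W]=0$.
\item[(iii)] The physical fields of spin $s$ correspond one-to-one to an eigenbasis of $H$ in $\ker W^\dagger\cap\cF_{4-2s}$, and the eigenvalues are their Casimirs (\ref{eq:Casimir}). The full spectrum of $H$ on $\cF$ consists of these values. Each occurs once at every helicity of the field: $h=\pm s$ for a gauge field and $h=-s,\ldots,s$ otherwise.
\end{enumerate}
For $\lambda=0$, (i) and (ii) are the commutation relations of the Pauli-Lubanski vector. The rest of this section contains the proof.

\subsubsection*{The operator $W$ and the mass matrices}

Let $(\alpha,\beta)$ be the coefficient of $\theta^1\cdots\theta^8$ in the product $\alpha\beta$, with the $V$ indices contracted without conjugation. Define the antiunitary Hodge map $\sigma:\cF_p\to\cF_{8-p}$ by $(\alpha,\sigma\beta)=\langle\beta,\alpha\rangle$. It reverses $h$, and exchanges $\theta^i$ with $\pa_i$ up to a sign.

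The operator $D$ is an even derivation, and it is divergence-free because $A^i{}_{ikl}=0$. The matrices $\tau_{ij}$ are antisymmetric on $V$. Hence
\be \label{eq:skew}
(W\alpha,\beta)=-(\alpha,W\beta)\;,\qquad \sigma W^\dagger=-W\sigma\;.
\ee
The same relations hold for $D$ and $t$ separately, and with $W$ and $W^\dagger$ exchanged.

The fermionic matrices in (\ref{eq:ferm}) are blocks of $W$:
\be \label{eq:blocks}
W\theta^i=\tfrac16{\cal A}^i{}_{jkl}\,\theta^j\theta^k\theta^l\;,\qquad (\theta^i\theta^j\theta^k,\,W\theta^l\theta^m\theta^n)=m^{ijk,lmn}\;.
\ee
So is $\Pi$. A real scalar perturbation is an element $\phi=\sigma\phi$ of $\cF_4$, with $j_{ijkl}=\phi_{ijkl}$ and squared norm $48\|\phi\|^2$. A real vector perturbation is $u+\sigma u\in\cF_2\oplus\cF_6$, with squared norm $2u^{ij}\cdot u_{ij}=2\|u+\sigma u\|^2$. From (\ref{eq:X}),
\be \label{eq:YZ}
X_{ij,CD}\,j_{CD}=2A_{[j}{}^{klm}\phi_{i]klm}=6\,(D^\dagger\phi)_{ij}\;,\qquad \cT^{kl}\phi_{ijkl}=\tfrac12(t^\dagger\phi)_{ij}\;.
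\ee
In orthonormal bases, (\ref{eq:Pi}) therefore becomes
\be \label{eq:PiW}
\Pi^\dagger=\tfrac12\,(W^\dagger-W):\ \cF_4\to\cF_2\oplus\cF_6\;.
\ee

\subsubsection*{Two facts about oscillators}

Consider a normal-ordered operator that raises $N$ by $r$ and has at most $q$ derivatives. Split its coefficients into traceless parts and traces. Each trace removes one pair $\theta\pa$ and produces a factor linear in $N$. The operator is thus a sum over $k\leq q$ of terms $z_k(N)\,\theta^{k+r}\pa^k$, where $z_k(N)$ is a traceless tensor and a polynomial of degree at most $q-k$ in $N$.

Traceless tensors with different $k$ form inequivalent irreducible representations of SU(8). The $k$-th one contains $\theta^1\cdots\theta^{k+r}\pa_8\cdots\pa_{9-k}$. It therefore acts non-trivially, and so injectively, on $\cF_p$ when $k\leq p\leq8-k-r$. If the operator vanishes on $\cF_p$, then $z_k(p)=0$ for all such $k$. We use two special cases.
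\begin{enumerate}
\item[(a)] A three-body operator that vanishes on $\cF_4$ equals $4-N=2h$ times a two-body operator. Indeed, $z_k(4)=0$ for $k=0,\ldots,3$.
\item[(b)] An operator with $r=q=2$ that vanishes on $\cF_1$, $\cF_3$ and $\cF_5$ is zero. Indeed, $z_0$ and $z_1$ have three roots and degree at most two, while the constant $z_2$ vanishes at $p=3$.
\end{enumerate}
Note also that a two-body operator is determined by its action on $\cF_0$, $\cF_1$ and $\cF_2$.

\subsubsection*{Proof of (i)}

Start with the terms independent of $\tau$. With $\bar v_i=(v^i)^\dagger$, so that $D^\dagger=\theta^i\bar v_i$, normal ordering gives
\be \label{eq:wick}
\{\bar v_i,v^j\}=\tfrac16A_i{}^{klm}A^j{}_{klm}-\tfrac12A_i{}^{klm}A^j{}_{klr}\,\theta^r\pa_m+\tfrac14A_i{}^{klm}A^j{}_{kqr}\,\theta^q\theta^r\pa_m\pa_l\;.
\ee
The commutator $[D^\dagger,D]$ is three-body, since its uncontracted terms cancel. The symplectic form acts as $i$ and $-i$ on the two summands of $\cF_2\oplus\cF_6$. By (\ref{eq:loc}) we have $\Pi\,\Omega\,\Pi^\dagger=0$ at $\tau=0$, and by (\ref{eq:PiW}) this says that $[D^\dagger,D]$ vanishes on $\cF_4$. Fact (a) then gives $[D^\dagger,D]=(4-N)K_0$ with $K_0$ two-body. On $\cF_0$, $\cF_1$, $\cF_2$ we have $D^\dagger=0$, and (\ref{eq:wick}) gives $D^\dagger D=0$, $G$, $G+B$ respectively. This fixes
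\be
K_0=\tfrac16(N+1)\,G+\tfrac12B\;.
\ee

For the terms that contain $\tau$, normal ordering and (\ref{eq:section}) give
\begin{align}
t^\dagger t&=(4-N)\cM-U+\tfrac14\,\bt^{kl}\tau_{ij}\,\theta^i\theta^j\pa_l\pa_k\;,\qquad U\equiv\tfrac12[\bt^{jk},\tau_{ik}]\,\theta^i\pa_j\;, \label{eq:tt}\\
[D^\dagger,t]+\textrm{h.c.}&=\tfrac12P+\tfrac12\big(\tau_{iq}A_j{}^{qkl}\,\theta^i\theta^j\pa_l\pa_k+\textrm{h.c.}\big)\;. \label{eq:Dt}
\end{align}
Insert (\ref{eq:X}) into the commutator in (\ref{eq:T}) and average the result with its adjoint. This yields
\be \label{eq:comm}
[\bt^{kl},\tau_{ij}]=-4\,\delta^{[k}_{[i}S_{j]}{}^{l]}-2\,\tau_{[i|q|}A_{j]}{}^{qkl}-2\,\bt^{[k|q|}A^{l]}{}_{qij}\;,
\ee
and its trace is
\be \label{eq:U}
U=\tfrac12P-3S=\tfrac32Q-\tfrac14P\;.
\ee
In $[t^\dagger,t]$, the last two terms of (\ref{eq:comm}) cancel the two-body terms of (\ref{eq:Dt}), and the first contributes $-(N-1)S$. The $\tau$-dependent part of $[W^\dagger,W]$ is therefore
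\be
(4-N)\cM-U+\tfrac12P-(N-1)S=(4-N)(\cM+S)\;.
\ee
This proves (i).

Conjugation by $\sigma$ changes the signs of both $[W^\dagger,W]$ and $h$. The two-body operators $K$ and $\sigma K\sigma^{-1}$ thus agree on $\cF_0$, $\cF_1$ and $\cF_2$, so they are equal. It follows that $H$ commutes with $\sigma$. Being Hermitian, it is also symmetric for the pairing $(\,,)$.

\subsubsection*{Proof of (ii)}

Regard the gravitino mass matrix as a map $\fm:\cF_1\to\cF_7$, defined by the symmetric form $(\varepsilon',\fm\,\varepsilon)=\varepsilon'_i\cdot m^{ij}\varepsilon_j$. By (\ref{eq:section}), the $\tau$-dependent part of $\fm^\dagger\fm$ is $\cM+Q-U$, which equals $\cM+S$ by (\ref{eq:U}). Together with (\ref{eq:ward0}) and (i), this gives
\be \label{eq:ward}
\tfrac13W^\dagger W=K=\fm^\dagger\fm-\lambda\qquad\textrm{on }\cF_1\;.
\ee
The KK version of (\ref{eq:gold0}) is
\be \label{eq:gold}
W^2=2\,W^\dagger\fm\quad\textrm{on }\cF_1\;,\qquad\qquad W^2=2\,\fm\,W^\dagger\quad\textrm{on }\cF_3\;.
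\ee
The first equation is proved in appendix \ref{app:gold}. The second is its transpose for the pairing $(\,,)$, and has adjoint $W^{\dagger2}=2W\fm^\dagger$ on $\cF_7$.

By (i), $K=[W^\dagger,W]$ on $\cF_3$ and $K=-[W^\dagger,W]$ on $\cF_5$. Acting on $\cF_1$,
\be
KW=W^\dagger W^2-WW^\dagger W=2W^{\dagger2}\fm-3WK=W\big(4\,\fm^\dagger\fm-3K\big)=W(K+4\lambda)\;.
\ee
Since $H-K$ equals $\frac52\lambda$ on $\cF_1$ and $-\frac32\lambda$ on $\cF_3$, this is $[H,W]=0$ on $\cF_1$. Its transpose is $[H,W]=0$ on $\cF_5$. The difference $H-K$ is the same on $\cF_3$ and $\cF_5$, so acting on $\cF_3$,
\be
[H,W]=[K,W]=W^2W^\dagger-W^\dagger W^2=2W^\dagger\fm W^\dagger-2W^\dagger\fm W^\dagger=0\;.
\ee
Finally, $[H,W]$ has at most two derivatives. Its only possible term with three is uncontracted and has numerical coefficients, so it cancels. Fact (b) now proves (ii).

\subsubsection*{Proof of (iii)}

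By (ii), $H$ preserves $\ker W^\dagger$. Let $\psi\in\ker W^\dagger$ have helicity $s\geq0$ and $K\psi=\mu^2\psi$. On the ladder $\psi,W\psi,W^2\psi,\ldots$, the operator $H$ takes the constant value $\mu^2+2\lambda(s^2-1)$. Summing (i) down the ladder, the eigenvalue of $W^\dagger W$ at helicity $h$ is
\be \label{eq:f}
f(h)=\sum_{h'=h}^{s}2h'\big[\mu^2+2\lambda(s^2-h'^2)\big]=(s+h)(s-h+1)\big[\mu^2+\lambda(s-h)(s+h-1)\big]\;.
\ee
For $s>0$, positivity of $f(s)=2s\mu^2$ requires $\mu^2\geq0$. If $s=0$ or $\mu^2=0$, the ladder consists of $\psi$ alone. Otherwise $f(h)>0$ for $-s<h\leq s$ and $f(-s)=0$, so the ladder has $2s+1$ states. Because $\cF_p=\ker W^\dagger\oplus W\cF_{p-2}$, these ladders span all the states with $h\geq0$. The spectrum of $H$ at $h<0$ is the mirror image under $\sigma$.

It remains to identify $\mu^2$ for each spin.
\begin{itemize}
\item For $s=2$, $K=\cM$ on $\cF_0$, so $\mu^2=M_2^2$.
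\item For $s=\frac32$, (\ref{eq:ward}) gives $\mu^2=M^2_{3/2}-\lambda$.
\item For $s=1$, the Goldstone vectors and their magnetic duals span $W\cF_0\oplus W^\dagger\cF_8$. These are the $h=\pm1$ states of the graviton ladders. By (\ref{eq:PiW}), $\Pi^\dagger\Pi$ acts on the $h=\pm1$ states of any full ladder as a matrix of rank one, with eigenvalue $\frac14[f(1)+f(0)]=\frac12f(1)$. The null vector is the magnetic mode. For $s=1$ this gives $M_1^2=\mu^2$. If $\mu^2=0$, then $\Pi$ annihilates both $\psi$ and $\sigma\psi$, and the vector is massless.
\item For $s=\frac12$, (\ref{eq:blocks}) shows that the physical modes form $\ker W^\dagger\cap\cF_3$ and that their squared mass matrix is $W^\dagger W$. Thus $M^2_{1/2}=f(\frac12)=\mu^2$.
\item For $s=0$, (i) and (\ref{eq:PiW}) show that the physical modes form $\ker W^\dagger\cap\cF_4$. Appendix \ref{app:scal} shows that
\be \label{eq:scalH}
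M^2_{\rm scal}=H-\tfrac12WW^\dagger\qquad\textrm{on }\cF_4\;,
\ee
so $M_0^2=\mu^2-2\lambda$.
\end{itemize}
For $\lambda=0$, the eigenvalue of $H$ is thus the squared mass in all five cases. For $\lambda>0$, (\ref{eq:dims}) gives $\mu^2=\lambda(\Delta-s-1)(\Delta+s-2)$ in all five cases, and $\mu^2+2\lambda(s^2-1)$ is then (\ref{eq:Casimir}). For $s\geq1$, $\mu^2=0$ is the condition for a gauge field. This completes the proof.

The lower rungs of the ladders are the spurious modes of the original mass matrices. Evaluating $\frac12f(1)$ for $s=2$ and $f(\frac12)$ for $s=\frac32$ gives
\be
M^2_{1\,\textrm{Goldstone}}=3M_2^2+6\lambda\;,\qquad |M_{\frac12\,\textrm{Goldstino}}|=2\,|M_{\frac32}|\;.
\ee
These are the two relations found experimentally in \cite{CLV}.

\section{Exact results at all Kaluza-Klein levels} \label{sec:all}

\subsubsection*{Supertrace sum rules}

Let $\Str{\cal O}=\mathrm{Tr}_{\cF}\,(-1)^N{\cal O}$. By (iii),
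\be
\Str\big(h^jH^k\big)=\sum_{\rm fields}(-1)^{2s}\,C^{\,k}\sum_{\rm helicities}h^j\;.
\ee
The supertrace of a normal-ordered monomial factorises over the eight oscillators. It vanishes unless the monomial contains all eight $\theta^i$ and all eight $\pa_i$. Assign weight one to each pair $\theta\pa$ and to each $\cT_A$. Then $h$ has weight at most one and, by (\ref{eq:H}), $H$ has weight at most two. Normal ordering does not increase the weight. The coefficient of the top monomial in $h^jH^k$ is therefore a polynomial in the $\cT_A$ of degree at most $j+2k-8$, with coefficients independent of $V$. Hence
\be \label{eq:sum}
\Str\big(h^jH^k\big)=\begin{cases}0\;,& j+2k\leq7\;,\\[2pt] \dim V\cdot\Str\big(h^jH^k\big)\big|_{\textrm{level }0}\;,& j+2k=8\;.\end{cases}
\ee
For $j=0$ the first line is (\ref{eq:intro}). For $\lambda=0$ and $\cT_A=0$ it gives
\be
\Str M^2=\Str M^4=\Str M^6=0
\ee
at every Minkowski vacuum of every gauging.

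On $S^d$, the trace over $V_n$ of a polynomial in the $\cT_A$ is unchanged by averaging over SO$(d+1)$. The average is an invariant differential operator on $S^d$, and so a polynomial in the Laplacian. For all $j$ and $k$, then,
\be \label{eq:poly}
\Str\big(h^jH^k\big)=\dim V_n\cdot p_{jk}\big(n(n+d-1)\big)\;,\qquad \deg p_{jk}\leq k+\tfrac j2-4\;,
\ee
for some polynomials $p_{jk}$. Each of these moments is fixed at all levels by its values at finitely many.

From now on we consider AdS vacua and set $L=1$. It is convenient to count a gauge field of spin $s\geq1$ as a field with $2s+1$ helicities, minus a ghost of spin $s-1$ and dimension $s+2$. Both have $C=2(s^2-1)$. By (iii), the net numbers of fields with $s=2,\frac32,1,\frac12,0$ are then $(1,8,27,48,42)\dim V$. The sum of $h^{2l}$ from $-s$ to $s$ is an odd polynomial of degree $2l+1$ in $s+\frac12$, so (\ref{eq:sum}) gives
\be \label{eq:sum2}
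\sum_{\rm fields}(-1)^{2s}\,\big(s+\tfrac12\big)^{2l+1}\,C^{\,k}=0\;,\qquad k+l\leq3\;.
\ee

The first moment can be found for each spin separately. The averaging argument gives $\mathrm{Tr}_{V_n}\cM=\alpha\,n(n+d-1)\dim V_n$ for a constant $\alpha$ that depends on the vacuum. Such graviton traces were studied in \cite{Dimmitt}. The operator $S$ is traceless on $V_n$. The mean of $H$ over $\cF_p$ is a quadratic polynomial in $h$ because $H$ is two-body, and it is even because $H$ commutes with $\sigma$. Its values on $\cF_0$ and $\cF_1$ fix it to be $w+\gamma(4-h^2)$, with
\be
w=6+\alpha\,n(n+d-1)\;,\qquad\gamma=\tfrac1{14}\big(A_{ij}A^{ij}-36\big)\;.
\ee
Subtracting the trace at helicity $s+1$ from that at helicity $s$ gives, for $s=2,\frac32,1,\frac12,0$,
\be \label{eq:first}
\frac1{\dim V_n}\sum_{\textrm{spin }s}C=(1,8,27,48,42)\,w+(0,14,84,196,196)\,\gamma\;.
\ee

\subsubsection*{The $\cN=1$ solutions}

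A long OSp$(4|1)$ multiplet with primary $(E_0,s_0)$ contains the fields $(\Delta,s)=(E_0,s_0)$, $(E_0+1,s_0)$ and $(E_0+\frac12,s_0\pm\frac12)$, with negative spins omitted. For $s_0=\frac32,1,\frac12,0$ these are the GRAV, GINO, VEC and CHIRAL multiplets of \cite{CV}. With the ghost convention above, a massless multiplet counts as a long one minus a long one with primary $(E_0+\frac12,s_0-\frac12)$. The net numbers of multiplets are then $(1,6,14,14)\dim V_n$. Define
\be
x=(E_0-1)^2+s_0(s_0+1)-6\;,\qquad z=x+4\;,\qquad a=s_0+\tfrac12\;.
\ee
The two fields of spin $s_0$ have $C=z\mp(E_0-1)$, and those of spin $s_0\pm\frac12$ have $C=z\pm a$.

The first four entries of (\ref{eq:first}) now form a triangular system for the sums of $z$ over the four types of multiplet. Divided by $\dim V_n$, its solution is $(1,6,14,14)(w-2)+(0,7,28,35)(1+2\gamma)$. Writing an overline for the mean over all multiplets of spin $s_0$ at level $n$, we obtain
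\be \label{eq:mean}
\overline{(E_0-1)^2}=6-s_0(s_0+1)+\alpha\,n(n+d-1)+\tfrac1{42}\big(A_{ij}A^{ij}-29\big)\big(16-(2s_0+1)^2\big)\;.
\ee
This has the shape of the dimension formula of \cite{CV}. Although that formula fails for individual multiplets at the five solutions of \cite{CLV}, (\ref{eq:mean}) holds there at every level. Its only inputs are $\alpha$ and the sum $A_{ij}A^{ij}$ of the eight squared gravitino masses at level zero.

There is also a quadratic relation. One multiplet contributes
\be
(-1)^{2s_0}\big[6a\,z^2+(27a-24a^3)\,z-2a^3\big]
\ee
to $\Str H^3$. The sums of $(-1)^{2s_0}a^{2l+1}$ with weights $(1,6,14,14)$ vanish for $l=0,1,2$. By (\ref{eq:mean}), the mean of $z$ is linear in $a^2$. Only the $z^2$ term therefore survives the sum over multiplets, and in it $z$ may be replaced by $x$. Thus, at every level,
\be \label{eq:quad}
4\sum_{\rm GRAV}x^2-3\sum_{\rm GINO}x^2+2\sum_{\rm VEC}x^2-\sum_{\rm CHIRAL}x^2=0\;.
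\ee

As an example, take the $D=11$ solution with $\textrm{U}(1)^2$ symmetry. Its $n=1$ squared graviton masses are the roots of $16y^2-104y+121$, each repeated four times \cite{CLV}. Their mean is $\frac{13}4$, so $\alpha=\frac{13}{28}$. Its squared scalar masses at level zero, in table 1 of \cite{FPW}, add up to $28$. The last entry of (\ref{eq:first}) then gives $A_{ij}A^{ij}=20$. For all $n$,
\be \label{eq:U1}
\overline{(E_0-1)^2}=\tfrac{13}{28}\,n(n+6)+\Big(\tfrac94\,,\ \tfrac52\,,\ \tfrac{75}{28}\,,\ \tfrac{39}{14}\Big)
\ee
for the GRAV, GINO, VEC and CHIRAL multiplets respectively.

\subsubsection*{Relevant scalars}

On a fixed $\cF_p$, write $H=\cM+Y_A\cT_A+H_0$ in a real orthonormal basis of the $\mathbf{56}$. The matrices $Y_A$ and $H_0$ are read off from (\ref{eq:H}). They act on $\Lambda^p\mathbb C^8$ and do not depend on the level. Define, in the operator norm,
\be
4b^2=\big\|Y_AY_A^\dagger\big\|\;,\qquad c=\|H_0\|\;.
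\ee
Since $\cM=\cT_A^\dagger\cT_A$, the Cauchy-Schwarz inequality gives $\pm Y_A\cT_A\leq\epsilon\,\cM+b^2/\epsilon$ for all $\epsilon>0$. Let $C_k$ and $g_k$ be the eigenvalues of $H$ and $\cM$ on $\cF_p$, in increasing order. The min-max principle with $\epsilon=b/\sqrt{g_k}$ gives
\be \label{eq:bound}
|C_k-g_k|\leq2b\sqrt{g_k}+c\qquad\textrm{whenever }g_k\geq b^2\;.
\ee
So the dimension of every heavy field lies within a level-independent distance of that of a graviton at the same level.

On $S^d$, $\cM$ is a positive-definite quadratic form in the Hermitian rotation generators. Normalise these so that the sum of their squares is $n(n+d-1)$, and let $\kappa>0$ be the smallest eigenvalue of the form. Then $\cM\geq\kappa\,n(n+d-1)$. Taking $p=4$ in (\ref{eq:bound}), all scalars have $M_0^2>0$ as soon as
\be \label{eq:cut}
\kappa\,n(n+d-1)>\big(b+\sqrt{b^2+c}\,\big)^2\;.
\ee
Relevant, marginal and tachyonic scalars can only occur at the finitely many levels that violate (\ref{eq:cut}). Finiteness itself was expected, see \cite{MNS}. The bound (\ref{eq:cut}) makes it effective in terms of $D=4$ data.

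\section{Further discussion} \label{sec:disc}

The sum rules can be compared by hand with published spectra. On the round $S^7$, level $n=0$ has $C=(6,\frac52,0,-\frac32,-2)$ with signed multiplicities $(2,-16,56,-112,70)$. Level $n=1$ has $4C=(31,15,3,-5,-9)$ with signed multiplicities $(8,-56,160,-224,112)$. In both cases the moments with $k\leq3$ vanish. The fourth moments are $2520$ and $8\times2520$, as (\ref{eq:sum}) requires.

A test with $A^i{}_{jkl}\neq0$ is provided by the $D=11$ G$_2$ solution. There $x=\frac58n(n+6)-\frac54{\cal C}_2$, with ${\cal C}_2$ the G$_2$ Casimir \cite{CV}, and $A_{ij}A^{ij}=\frac{23}2$. The values of ${\cal C}_2$ on the $\mathbf 7$, $\mathbf{14}$, $\mathbf{27}$, $\mathbf{64}$, $\mathbf{77}$ are $2$, $4$, $\frac{14}3$, $7$, $8$. Table \ref{tab:G2} lists the multiplets at $n=1$. Its third column reproduces (\ref{eq:mean}), and its last two columns reproduce (\ref{eq:quad}). For the $\textrm{U}(1)^2$ solution, the graviton characteristic polynomials of \cite{CLV} give $\mathrm{Tr}\,\cM=260$ and $1404$ at $n=2$ and $3$, in agreement with (\ref{eq:U1}).

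\begin{table}[ht]
\centering
\begin{tabular}{llrr}
\hline
multiplet & G$_2$ content & $\sum{\cal C}_2$ & $\sum{\cal C}_2^2$\\
\hline
GRAV & $\mathbf1+\mathbf7$ & 14 & 28\\
GINO & $\mathbf7+\mathbf{14}+\mathbf{27}$ & 196 & 840\\
VEC & $\mathbf7+\mathbf{14}+\mathbf{27}+\mathbf{64}$ & 644 & 3976\\
CHIRAL & $\mathbf1+\mathbf7+\mathbf{27}+\mathbf{77}$ & 756 & 5544\\
\hline
\end{tabular}
\caption{Level $n=1$ of the $D=11$ G$_2$ solution. The sums include multiplicities.}
\label{tab:G2}
\end{table}

The sum rules also fix the logarithmic one-loop divergence at each level. Write $\nu=\Delta-\frac32$ and $\ell=s+\frac12$. A real boson or Majorana fermion on AdS$_4$ contributes \cite{CH}
\be
\zeta(0)=(-1)^{2s}\,\frac{2s+1}{24}\Big[\nu^4-2\ell^2\nu^2-\tfrac16\ell^2-\tfrac7{240}+\eta\,\big(\tfrac12\ell^2+\tfrac1{16}\big)\Big]\;,
\ee
with $\eta=0$ for bosons and $\eta=1$ for fermions. Since $\nu^2=C+\frac52-\ell^2$, the terms without $\eta$ cancel by (\ref{eq:sum2}). The rest depends only on the net numbers of fermions:
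\be
\zeta_n(0)=-\tfrac1{24}\big(8\cdot4\cdot\tfrac{33}{16}+48\cdot2\cdot\tfrac9{16}\big)\dim V_n=-5\dim V_n\;.
\ee
The round-sphere value \cite{GN,IY} therefore holds at every AdS vacuum of the SO(8) gauging, and the same formula holds at every AdS vacuum of the ISO(7) gauging. We make no claim about how the sum over $n$ should be regularised.

Two questions of \cite{CLV} remain open. We have not found closed expressions for the individual dimensions at the five solutions, and the high-degree characteristic polynomials of \cite{CLV} suggest that no simple ones exist. Nor have we evaluated (\ref{eq:cut}) at those solutions. Doing so, and diagonalising $H$ below that level, would complete the classification of their relevant scalars.

\appendix

\section{The Goldstino identity} \label{app:gold}

We prove the first equation in (\ref{eq:gold}). Apply $W^2-2W^\dagger\fm$ to $\theta^l$ and pair the result with $\theta^i\theta^j\theta^k$. By (\ref{eq:skew}) and the antisymmetry of $\bt^{ij}$ on $V$, we must show that
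\be \label{eq:A1}
(\theta^i\theta^j\theta^k,W^2\theta^l)+2\big(A_p{}^{ijk}-3\,\delta_p^{[i}\bt^{jk]}\big)\big(A^{pl}+\bt^{pl}\big)=0\;.
\ee
The terms without $\tau$ cancel by (\ref{eq:gold0}). For the others, define
\be
Y^{ijk,l}=\epsilon^{ijkpqtuv}\,\tau_{pq}A^l{}_{tuv}\;,\qquad Z^{ijk,l}=A_q{}^{ijk}\,\bt^{ql}\;,
\ee
and let $\hat Y$ and $\hat Z$ be their totally antisymmetric parts.

The $\tau$-dependent part of $W^2\theta^l$ is $2t\,v^l+\rho\,\theta^l+t^2\theta^l$, where $\rho=\tau_{pq}v^p\theta^q$. The term $t\,v^l$ pairs to $\frac1{12}Y$. The term $\rho\,\theta^l$ pairs to a totally antisymmetric tensor. Contraction with $\pa_l$ retains only the totally antisymmetric part, and $\pa_l(t\,v^l)=-\rho$ while $\pa_l(\rho\,\theta^l)=4\rho$. Hence $\rho\,\theta^l$ pairs to $-\frac13\hat Y$. The term $t^2\theta^l$ pairs to $\frac14\epsilon^{ijklpqrs}\tau_{pq}\tau_{rs}$. By (\ref{eq:section}), this cancels the anticommutator part of $-6\bt^{[ij}\bt^{k]l}$. What is left of (\ref{eq:A1}) is
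\be \label{eq:A2}
3\,[\bt^{[ij},\bt^{k]l}]=2Z+\tfrac16Y-\tfrac13\hat Y-6A^{l[i}\bt^{jk]}\;.
\ee
On the other hand, (\ref{eq:X}) and (\ref{eq:T}) give
\be
3\,[\bt^{[ij},\bt^{k]l}]=2Z+4\hat Z+\tfrac16Y-\tfrac23\hat Y-6A^{l[i}\bt^{jk]}\;.
\ee
A commutator has no totally antisymmetric part, so $\hat Z=\frac1{12}\hat Y$. Substituting this back gives (\ref{eq:A2}).

\section{The scalar mass matrix} \label{app:scal}

We prove (\ref{eq:scalH}). By (i), $WW^\dagger=W^\dagger W$ on $\cF_4$. Both sides of (\ref{eq:scalH}) are thus Hermitian and commute with $\sigma$. It is enough to compare their expectation values $\langle\,\cdot\,\rangle$ in a unit vector $\phi=\sigma\phi$. On the left-hand side this is (\ref{eq:scal}) divided by $48$. Since $\sigma$ exchanges $\theta^i$ and $\pa_i$,
\be \label{eq:real}
\langle\theta^i\pa_j\rangle=\tfrac12\delta^i_j\;,\qquad\langle v^i\bar v_i\rangle=\langle\bar v_iv^i\rangle\;,\qquad\langle t^\dagger t\rangle=\langle t\,t^\dagger\rangle\;.
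\ee
We also use $\phi^{ijpq}\cdot\phi_{klpq}=2\langle\theta^i\theta^j\pa_l\pa_k\rangle$, and abbreviate
\be
|A|^2=A_i{}^{jkl}A^i{}_{jkl}\;,\qquad R=\tfrac14A_m{}^{nkl}A^m{}_{nij}\,\theta^i\theta^j\pa_l\pa_k\;.
\ee

The trace of (\ref{eq:ward0}) is $A_{ij}A^{ij}=\frac1{18}|A|^2+8\lambda$. The first two lines of (\ref{eq:scal}) therefore contribute
\be \label{eq:B1}
\tfrac{13}{144}|A|^2-2\lambda+\tfrac12\langle\theta^iv^j\bar v_i\pa_j\rangle+\tfrac12\langle B\rangle-\tfrac14\langle R\rangle\;.
\ee
Now $\theta^iv^j\bar v_i\pa_j=v^i\bar v_i-DD^\dagger$. From (\ref{eq:wick}) and (\ref{eq:real}) we have $2\langle v^i\bar v_i\rangle=\langle R\rangle-\frac1{12}|A|^2$ and $\langle G\rangle=\frac1{12}|A|^2$. So (\ref{eq:B1}) equals
\be \label{eq:B2}
\big\langle\tfrac56G+\tfrac12B-2\lambda-\tfrac12DD^\dagger\big\rangle\;.
\ee

The last line of (\ref{eq:scal}) has four terms.
\begin{itemize}
\item By (\ref{eq:YZ}), the first contributes $-\frac12\langle Dt^\dagger+t\,D^\dagger\rangle$.
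\item In the second only the $\mathfrak{su}(8)$ part of $X_C$ survives, because a product of three non-compact generators is traceless. By (\ref{eq:X}), that part of $X_{mn}$ acts on the fundamental representation as the matrix $\frac14A^j{}_{imn}+\frac12A_{i[m}\delta^j_{n]}$. So $X_C\cT_C$ acts on $\cF$ as $\frac1{16}(P+2Q)$. The term contributes twice this, $\langle\frac18P+\frac14Q\rangle$.
\item The third contributes $-\frac18\langle\bt^{kl}\tau_{ij}\,\theta^i\theta^j\pa_l\pa_k\rangle$. By (\ref{eq:tt}) and (\ref{eq:real}), this is $-\frac12\langle t\,t^\dagger+U\rangle$.
\item The fourth contributes $\langle\cM\rangle$.
\end{itemize}
By (\ref{eq:U}), $\frac18P+\frac14Q-\frac12U=S$. Adding these four terms to (\ref{eq:B2}) gives
\be
\big\langle\cM+S+\tfrac56G+\tfrac12B-2\lambda-\tfrac12WW^\dagger\big\rangle=\big\langle H-\tfrac12WW^\dagger\big\rangle\;,
\ee
which proves (\ref{eq:scalH}).

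\end{document}
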